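\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title{Rees algebras of additive group actions and orders of poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dubouloz, Hed\'en and Kishimoto attaches an additive group
action to a suitable semi-ample divisor $B$ on a
$\mathbb{P}^{1}$-fibration, and asserts that its Rees algebra is finitely
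generated and isomorphic to the section ring of $B$. We give a short
direct construction of the action. The assertion on the Rees algebra is
false as stated: both the isomorphism and the finite generation can fail.
We prove it in every case in which it is true, namely when the image of
$B$ under its semi-ample morphism is irreducible.
\end{abstract}

\maketitle

\section*{Introduction}

Over a field $k$ of characteristic zero, actions of the additive group
$\mathbb{G}_{a}$ on an affine variety $X=\Spec(A)$ correspond to locally
nilpotent derivations $\partial$ of $A$ (see \cite{Fr}). Dubouloz,
Hed\'en and Kishimoto \cite{DHK} proposed to study such an action through
its \emph{Rees algebra}
\[
R(A,\partial)=\bigoplus_{n\geq0}(\Ker\partial^{n+1})\,\theta^{n}\subseteq A[\theta].
\]
Their main theorem \cite[Theorem 24]{DHK} is a geometric criterion for its
finite generation.\footnote{Everything said here about \cite{DHK} refers
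to the arXiv text of June 2019.} It concerns a normal
$\mathbb{P}^{1}$-fibration $Y\to Y_{0}=\Spec(A_{0})$ and an effective
semi-ample Weil divisor $B$ on $Y$, of degree one on the generic fiber,
with affine complement $X=\Spec(A)$. It makes two assertions. The first is
that $Y$ carries a nontrivial $\mathbb{G}_{a,Y_{0}}$-action preserving $B$
and $X$. The second is that the resulting $R(A,\partial)$ is finitely
generated over $A_{0}$ and isomorphic to the section ring
\[
R(Y,B)=\bigoplus_{n\geq0}H^{0}(Y,\OO_{Y}(nB))\,\theta^{n}\subseteq A[\theta].
\]
The second assertion cannot be proved in this generality, because it is
false.

\begin{example*}
Let $Y=\mathbb{A}^{1}\times\mathbb{P}^{1}\to Y_{0}=\mathbb{A}^{1}$, with
coordinates $(x,s)$, and let $B=\{s=\infty\}+\{x=0\}$. All the hypotheses
hold, with $A=k[x^{\pm1},s]$. Here $R(Y,B)=k[x,\theta/x,s\theta/x]$ is a
polynomial ring. For every nontrivial action over $Y_{0}$, the algebra
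$R(A,\partial)=k[x^{\pm1},\theta,s\theta]$ has nonconstant units. So the
two are not isomorphic.
\end{example*}

In this article we prove the first assertion in full, and the second for
exactly those pairs $(Y,B)$ for which it holds. By Theorem \ref{thm:main},
these are the pairs for which the image of $B$ under the canonical
morphism $\psi:Y\to\Proj(R(Y,B))$ is irreducible. They include all pairs
with $B$ irreducible, and this suffices for the description of finitely
generated Rees algebras sought in \cite{DHK} (Remark \ref{rem:converse}).

The argument of \cite{DHK}, the only earlier one known to us, applies the
semi-ample fibration theorem, embeds $X$ in $\Proj(R(Y,B))$ by Zariski's
Main Theorem, builds the action on that model and lifts it to $Y$. The two
algebras are then identified without further justification, and this is
the step which fails above. Our proof needs neither of these two theorems
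and no lifting. It rests on two observations:

$\bullet$ The action is obtained on $Y$ itself, by clearing denominators
in the module of sections of any very ample divisor.

$\bullet$ A function on $X$ lies in $\Ker\partial^{n+1}$ exactly when its
pole along the horizontal component of $B$ has order at most $n$. For
irreducible $B$, this already says that $R(A,\partial)=R(Y,B)$.

Clearing denominators in a vector field on the generic fiber is a
classical device, which \cite{DHK} applies to $R(Y,B)$. A general
criterion for integrating vector fields on varieties proper over an affine
base was given by Dubouloz and Liendo \cite[Theorem 2.1]{DL}. The finite
generation of $R(Y,B)$ goes back to Zariski \cite{Za}, and we include the
standard deduction from Serre's finiteness theorem. Our treatment of
reducible $B$ follows an idea found in the work of Mondal \cite{Mo}, who
compares filtrations with pole orders at infinity and characterizes
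additive degree functions by the primality of the ideal at infinity. No
result of these papers is used in the proof of Theorem \ref{thm:main}.

Section 1 constructs the action and computes its filtration. Section 2
proves the criterion. Section 3 shows that the isomorphism can fail even
when $\Ker\partial=A_{0}$, and uses Roberts' counterexample to Hilbert's
fourteenth problem to show that finite generation can fail too.

\tableofcontents

\section{Additive group actions on $\mathbb{P}^{1}$-fibrations}

Varieties are integral separated schemes of finite type over a field $k$
of characteristic zero. A projective surjection of varieties
$\pi:Y\to Y_{0}$ is a \emph{$\mathbb{P}^{1}$-fibration} if its generic
fiber $Y_{\eta}$ is isomorphic to $\mathbb{P}_{K}^{1}$, where
$K=k(Y_{0})$. A Weil divisor on a normal variety is \emph{semi-ample} if
some positive multiple is Cartier and globally generated. We view sections
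of divisors as rational functions. The following definition collects the
hypotheses of \cite[Theorem 24]{DHK}.

\begin{defn}
An \emph{admissible pair} $(Y,B)$ consists of a $\mathbb{P}^{1}$-fibration
$\pi:Y\to Y_{0}=\Spec(A_{0})$ between normal varieties and an effective
semi-ample Weil divisor $B$ on $Y$ such that:

a) The complement $X=Y\setminus B$ is affine, say $X=\Spec(A)$,

b) The divisor $B$ has degree $1$ on $Y_{\eta}$.
\end{defn}

We fix such a pair in Sections 1 and 2. Call a prime divisor of $Y$
\emph{horizontal} if it dominates $Y_{0}$, and \emph{vertical} otherwise.
By b), the effective divisor $B|_{Y_{\eta}}$ is a single $K$-rational
point. Hence
\[
B=H+V,
\]
where $H$ is a horizontal prime divisor and $V\geq0$ has only vertical
components. Choose a coordinate $s$ on $Y_{\eta}$ for which this point is
$\infty$. Then
\begin{equation}\label{eq:generic}
A\subseteq A\otimes_{A_{0}}K=K[s]\qquad\text{and}\qquad
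\deg_{s}f=-\ord_{H}f\quad\text{for }f\in K[s].
\end{equation}

\subsection{Extension of translations of the generic fiber}

\begin{lem}\label{lem:action}
For some nonzero $c\in A_{0}$, the translations $s\mapsto s+ct$ of
$Y_{\eta}$ extend to a $\mathbb{G}_{a,Y_{0}}$-action on $Y$. It preserves
every component of $B$.
\end{lem}

\begin{proof}
Let $D$ be a Cartier divisor on $Y$, very ample over $Y_{0}$. After adding
a principal divisor, we have $D|_{Y_{\eta}}=e\cdot\infty$ for some
$e\geq1$. Then $M=H^{0}(Y,\OO_{Y}(D))$ is a finite $A_{0}$-module whose
$K$-span is $H^{0}(Y_{\eta},\OO(e\cdot\infty))=K[s]_{\leq e}$. This span
is stable under $\frac{\partial}{\partial s}$. Clearing denominators in
the derivatives of finitely many generators of $M$, we find a nonzero
$c\in A_{0}$ with $c\frac{\partial}{\partial s}M\subseteq M$. So the
locally nilpotent derivation $c\frac{\partial}{\partial s}$ of $K[s,z]$
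preserves the subalgebra $A_{0}[Mz]$ and its grading by powers of $z$. Its
exponential is the required action on $\Proj(A_{0}[Mz])=Y$.

The action fixes $\infty\in Y_{\eta}$, so it preserves the closure $H$ of
this point. Let $E$ be a vertical prime divisor. The closure of the image
of $\mathbb{G}_{a}\times E$ in $Y$ is irreducible, contains $E$, and lies
in the closed subset $\pi^{-1}(\pi(E))\neq Y$. It therefore equals $E$.
\end{proof}

\subsection{The associated filtration}

\begin{lem}\label{lem:filtration}
For every nonzero locally nilpotent $A_{0}$-derivation $\partial$ of $A$
and every $n\geq0$,
\[
\Ker\partial^{n+1}=\{f\in A:\ord_{H}f\geq-n\}=H^{0}(Y\setminus V,\OO_{Y}(nB)).
\]
\end{lem}

\begin{proof}
The derivation $\partial$ extends to a nonzero locally nilpotent
$K$-derivation $p(s)\frac{\partial}{\partial s}$ of $K[s]$. If $p$ were
nonconstant, this derivation would never lower the degree of a nonconstant
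polynomial, so no power of it would kill $s$. Thus $p\in K^{*}$ and
$\Ker\partial^{n+1}=A\cap K[s]_{\leq n}$. The first equality now follows
from \eqref{eq:generic}, and the second from the definition of
$\OO_{Y}(nB)$ and the normality of $X$.
\end{proof}

\section{Rees algebras and section rings}

\subsection{Section rings of semi-ample divisors}

We use two standard finiteness theorems of Serre. Projective morphisms of
varieties preserve coherence under direct image
\cite[Corollary II.5.20]{Ha}. For a coherent sheaf $\mathcal{G}$ on
$\mathbb{P}_{A_{0}}^{N}$, the module
$\bigoplus_{m\geq0}H^{0}(\mathbb{P}_{A_{0}}^{N},\mathcal{G}(m))$ is finite
over $A_{0}[T_{0},\ldots,T_{N}]$ \cite[Tag 01YS]{St}.

\begin{lem}\label{lem:finite}
The $A_{0}$-algebra $R(Y,B)$ is finitely generated.
\end{lem}

\begin{proof}
By semi-ampleness there are $d\geq1$ and a $Y_{0}$-morphism
$\varphi:Y\to\mathbb{P}_{A_{0}}^{N}$, necessarily projective, with
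$\varphi^{*}\OO(1)\cong\OO_{Y}(dB)$. The sheaf
$\mathcal{G}=\bigoplus_{i=0}^{d-1}\varphi_{*}\OO_{Y}(iB)$ is coherent, and
the projection formula gives
$R(Y,B)\cong\bigoplus_{m\geq0}H^{0}(\mathbb{P}_{A_{0}}^{N},\mathcal{G}(m))$.
So $R(Y,B)$ is a finite module over the $A_{0}$-subalgebra generated by
the sections $\varphi^{*}T_{j}$.
\end{proof}

\subsection{The criterion for finite generation}

If $B$ is irreducible, then $V=0$, and Lemmas \ref{lem:action},
\ref{lem:filtration} and \ref{lem:finite} already prove both assertions of
\cite[Theorem 24]{DHK}. To state the general result, let
\[
\psi:Y\to\Proj(R(Y,B))
\]
be the canonical map, which sends a point to the homogeneous prime ideal
of sections vanishing at it. It is a morphism because $B$ is semi-ample,
and it is proper because $\pi$ is. We write $\psi(B)$ for the image of the
support of $B$.

\begin{thm}\label{thm:main}
Let $(Y,B)$ be an admissible pair and let $X=Y\setminus B=\Spec(A)$.

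1) The variety $Y$ has a nontrivial $\mathbb{G}_{a,Y_{0}}$-action which
preserves $B$ and $X$.

2) Let $\partial$ be the derivation of $A$ defined by this action, or by
any nontrivial $\mathbb{G}_{a,Y_{0}}$-action on $X$. If $\psi(B)$ is
irreducible, then $R(A,\partial)=R(Y,B)$, and this $A_{0}$-algebra is
finitely generated.

3) If $\psi(B)$ is reducible, then there is no isomorphism of
$A_{0}$-algebras, graded or not, between $R(A,\partial)$ and $R(Y,B)$.
\end{thm}

\begin{proof}
Assertion 1) follows from Lemma \ref{lem:action}. Put $R=R(Y,B)$ and
$R'=R(A,\partial)$. Let $E$ run over the components of $B=\sum b_{E}E$,
and set $\deg_{E}f=-\ord_{E}(f)/b_{E}$. By Lemma \ref{lem:filtration}, for
$f\in A$ and $n\geq0$ we have
\[
f\theta^{n}\in R'\iff\deg_{H}f\leq n,\qquad\qquad
f\theta^{n}\in R\iff\max_{E}\deg_{E}f\leq n.
\]
In particular $R\subseteq R'$. The morphism $\psi$ sends the generic point
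of $E$ to the prime ideal $\pp_{E}$ spanned by the $f\theta^{n}\in R$ with
$\deg_{E}f<n$. Among the closed sets $\psi(E)$, only $\psi(H)$ dominates
$Y_{0}$. Hence
\begin{equation}\label{eq:irreducible}
\psi(B)\text{ is irreducible}\iff\pp_{H}\subseteq\pp_{E}\text{ for every }E.
\end{equation}

To prove 2), suppose that $f\theta^{n}\in R'\setminus R$. Choose $E$ with
$\deg_{E}f$ maximal. Then $\deg_{E}f=m/q>n\geq\deg_{H}f$ for some positive
integers $m$ and $q$. So $f^{q}\theta^{m}$ is an element of $R$ which lies
in $\pp_{H}$ but not in $\pp_{E}$, contradicting \eqref{eq:irreducible}.
Thus $R'=R$, which is finitely generated by Lemma \ref{lem:finite}.

It remains to prove the sharpness statement 3). Suppose that $R\cong R'$
as $A_{0}$-algebras. Both are then noetherian domains, so by Krull's
principal ideal theorem the minimal primes of their nonzero principal
ideals have height one. Choose a nonzero $a\in A_{0}$ vanishing on
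$\pi(V)$, so that $a\in\pp_{E}$ for all $E\neq H$. Since $\deg_{H}$ is
additive, $\theta R'$ is a nonzero prime ideal, and it does not contain
$a$. Hence no minimal prime of $aR'$ contains $\theta$. As
\[
R[\theta^{-1}]=A[\theta^{\pm1}]=R'[\theta^{-1}],
\]
the minimal primes of $aR'$ are in bijection with those minimal primes of
$aR$ which do not contain $\theta$. But $aR$ and $aR'$ have the same
finite number of minimal primes, because $R\cong R'$. So no minimal prime
of $aR$ contains $\theta$. In other words, no height one prime of $R$
contains both $a$ and $\theta$.

On the other hand, $\sqrt{\theta R}=\bigcap_{E}\pp_{E}$. Indeed, $\theta$
lies in every $\pp_{E}$, and if $f\theta^{n}$ does, then
$f^{q}\theta^{qn-1}\in R$ for large $q$. So every minimal prime of
$\theta R$ is one of the $\pp_{E}$. Having height one, it does not contain
$a$, so it is $\pp_{H}$. Every $\pp_{E}$ therefore contains $\pp_{H}$, and
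$\psi(B)$ is irreducible by \eqref{eq:irreducible}.
\end{proof}

\begin{rem}\label{rem:ample}
The proper morphism $\psi$ identifies $X=\psi^{-1}(D_{+}(\theta))$ with
$D_{+}(\theta)=\Spec(A)$. It is thus surjective, and
$\psi(B)=V_{+}(\theta)$ has pure codimension one. So $\psi(B)$ is
irreducible exactly when $\psi$ contracts every vertical component of $B$.
If $B$ is ample, then $\psi$ is an isomorphism and the condition reads
$B=H$.
\end{rem}

\begin{rem}\label{rem:converse}
Let $\Spec(A)$ be a normal variety with a nontrivial
$\mathbb{G}_{a}$-action whose Rees algebra is finitely generated. By
\cite[Proposition 23]{DHK}, it arises from the admissible pair
$Y=\Proj(R(A,\partial))$, $B=V_{+}(\theta)$. This $B$ is irreducible,
since $\theta R(A,\partial)$ is prime. Together with Theorem
\ref{thm:main}, this shows that the finitely generated Rees algebras of
nontrivial actions on normal affine varieties are precisely the section
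rings of admissible pairs with $B$ irreducible.
\end{rem}

\section{Examples with reducible boundary}

\subsection{A completion of the affine plane}

In the example of the introduction, $X\to Y_{0}$ is not surjective and
$\Ker\partial\neq A_{0}$. Excluding these two features does not restore
the isomorphism. Let $A_{0}=k[x]$ and consider the normal graded
$A_{0}$-algebra
\[
S=k[x][\theta,\,xs\theta,\,s\theta^{2}]\cong k[x][\theta,u,v]/(xv-\theta u),
\]
where $\theta,u,v$ have degrees $1,1,2$. Then $Y=\Proj(S)\to\mathbb{A}^{1}$
is a $\mathbb{P}^{1}$-fibration with generic fiber $\Proj(K[\theta,u])$.
The set $V_{+}(\theta)$ has a horizontal component $H=V_{+}(\theta,v)$ and
a vertical component $V=V_{+}(\theta,x)$. Both meet the chart
$D_{+}(u)=\Spec(k[x,w])$, where $w=v/u^{2}$ and $\theta/u=xw$. So, with
$B=H+V$, the divisor $2B$ is cut out by the section $\theta^{2}$ of the
ample invertible sheaf $\OO_{Y}(2)$.

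The pair $(Y,B)$ is therefore admissible, and $X=\Spec(k[x,s])$ is the
trivial $\mathbb{G}_{a}$-torsor over $Y_{0}$ for
$\partial=\frac{\partial}{\partial s}$. Nevertheless $B$ is ample and
reducible, so $R(A,\partial)\not\cong R(Y,B)$ by Theorem \ref{thm:main}
and Remark \ref{rem:ample}.

\subsection{Roberts' action on $\mathbb{A}_{k}^{7}$}

Let $A=k[x_{1},x_{2},x_{3},y_{1},\ldots,y_{4}]$ and
\[
\delta=\sum_{i=1}^{4}m_{i}\tfrac{\partial}{\partial y_{i}},\qquad
(m_{1},m_{2},m_{3},m_{4})=(x_{1}^{3},\,x_{2}^{3},\,x_{3}^{3},\,x_{1}^{2}x_{2}^{2}x_{3}^{2}).
\]
Roberts' theorem \cite{Ro} states that $\Ker\delta$ is not a finitely
generated $k$-algebra (see \cite{AC} or \cite[Chapter 7]{Fr} for this
formulation). We show that $X=\Spec(A)$ comes from an admissible pair.

Put $w_{i}=m_{1}y_{i}-m_{i}y_{1}$ for $i=2,3,4$, and
$A_{0}=k[x_{1},x_{2},x_{3},w_{2},w_{3},w_{4}]\subseteq\Ker\delta$. Since
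$A[x_{1}^{-1}]=A_{0}[x_{1}^{-1}][y_{1}]$, these six generators are
algebraically independent, so $Y_{0}=\Spec(A_{0})\cong\mathbb{A}^{6}$. The
functions $y_{1},\ldots,y_{4}$ embed $X$ as a closed subvariety of
$Y_{0}\times\mathbb{A}^{4}$. Its generic fiber is the line in
$\mathbb{A}_{K}^{4}$ with equations $m_{1}y_{i}-m_{i}y_{1}=w_{i}$.

Let $Y$ be the normalization of the closure of $X$ in
$Y_{0}\times\mathbb{P}^{4}$, and let $B$ be the pull-back of the
hyperplane at infinity. Then $Y\to Y_{0}$ is projective, and its generic
fiber is a line in $\mathbb{P}_{K}^{4}$, on which $B$ has degree $1$. The
divisor $B$ is effective, Cartier, ample and globally generated, and
$Y\setminus B=X$ because $X$ is normal. So $(Y,B)$ is admissible.

By Lemma \ref{lem:filtration}, the derivation $\partial$ of any nontrivial
$\mathbb{G}_{a,Y_{0}}$-action on $X$ satisfies $\Ker\partial=\Ker\delta$.
This ring is the quotient of $R(A,\partial)$ by its part of positive
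degree. Hence $R(A,\partial)$ is not finitely generated over $k$, nor over
$A_{0}$.

\end{document}
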